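\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,enumerate,mathtools,hyperref}

\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\curv}{curv}
\DeclareMathOperator{\icurv}{inj\,curv}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\Thick}{\mathsf{Thick}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\shift}{\mathsf{\Sigma}}
\newcommand{\kos}[1]{k/\!\!/{#1}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\con}{\subseteq}

\newtheorem*{Theorem}{Theorem}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
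\newtheorem{stheorem}{Theorem}[section]
\newtheorem{sproposition}[stheorem]{Proposition}
\newtheorem{slemma}[stheorem]{Lemma}
\newtheorem{squest}[stheorem]{Question}
\theoremstyle{remark}
\newtheorem{chunk}[theorem]{}
\newtheorem{schunk}[stheorem]{}
\newtheorem{sremark}[stheorem]{Remark}
\newtheorem{sexample}[stheorem]{Example}

\begin{document}

\title[Thick subcategories of maximal growth]{Thick subcategories of maximal growth and the complete intersection property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{local ring, complete intersection, derived category, thick subcategory, homotopy Lie algebra, curvature}
\subjclass[2020]{13D09, 13D07 (primary); 13D02, 17B70 (secondary)}

\begin{abstract}
We prove that a local ring which is not a complete intersection has a complex, with homology of length two, such that the Betti and Bass numbers of every nontrivial complex it finitely builds grow at the largest possible exponential rate. Hence, in Pollitz's characterization of locally complete intersection rings, perfect complexes can be replaced by complexes of subexponential growth. We also determine when the cone of an even element of the homotopy Lie algebra is proxy small. Finally, we show that a criterion proposed by Briggs, Grifo, and Pollitz holds for standard graded algebras over an algebraically closed field and fails in general.
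\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a commutative noetherian ring, and let $\D^f(R)$ be the derived category of complexes with finitely generated total homology. A complex $M$ \emph{finitely builds} a complex $N$ if $N$ lies in the thick subcategory generated by $M$. Answering a question of Dwyer, Greenlees, and Iyengar \cite{DGI}, Pollitz \cite{Pol} proved that $R$ is locally a complete intersection exactly when each nontrivial object of $\D^f(R)$ finitely builds some nontrivial perfect complex.

This theorem has since been developed in several ways. Letz \cite{Letz} showed that the perfect complex can be chosen with the same support as the given object. Briggs, Iyengar, Letz, and Pollitz \cite{BILP} treated ring homomorphisms. Briggs, Grifo, and Pollitz \cite{BGP1} showed that modules of finite length suffice as test objects over equipresented rings. There are also versions for intersections of thick subcategories \cite{KT} and for $t$-structures on schemes \cite{HLLP}.

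Over a local ring $(R,\m,k)$ that is not a complete intersection, Pollitz's theorem provides a nonzero thick subcategory in which every nontrivial object has an infinite minimal free resolution. It does not say how large those resolutions are, and it leaves open whether some of them have bounded Betti numbers. The exponential growth rates of the Betti numbers and of the Bass numbers of $N$ are its \emph{curvature} $\curv_RN$ and \emph{injective curvature} $\icurv_RN$. Neither can exceed $\curv_Rk$. Our main result is that both bounds can be attained on an entire thick subcategory.

\begin{Theorem}
If a noetherian local ring $(R,\m,k)$ is not a complete intersection, then there is a complex $M$, with homology of length two, such that
$$\curv_RN=\icurv_RN=\curv_Rk>1$$
for every nontrivial complex $N$ finitely built by $M$.

Consequently, a commutative noetherian ring $R$ is locally a complete intersection if and only if each nontrivial object of $\D^f(R)$ finitely builds a nontrivial complex whose Betti numbers at every maximal ideal grow subexponentially.
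\end{Theorem}

The complex $M$ is the cone of a morphism $\zeta\colon k\to\shift^dk$, where $\zeta$ is an element of even degree in the homotopy Lie algebra $\pi^*(R)$. For $d=2$ these cones are the test objects of \cite{Pol}. In place of support varieties, we study them through the subalgebra $H$ of $\Ext^*_R(k,k)$ on which the commutator with $\zeta$ is locally nilpotent. In Section \ref{s:engel} we show that $\Ext^*_R(N,k)$ is filtered by modules induced from $H$ whenever $M$ finitely builds $N$. It follows that $M$ is proxy small exactly when $\zeta$ is an Engel element. In Section \ref{s:large} we find $\zeta$ for which all nonzero induced modules have maximal growth.

The same method applies to certain modules. When $k$ is algebraically closed and $R$ is not a complete intersection, there is a finite map from $R$ to an artinian hypersurface $S$ such that every nontrivial complex finitely built by $S$ has infinite complexity (Theorem \ref{modules}). In the introduction of \cite{BGP1} it is predicted that proxy smallness of all artinian hypersurface \emph{quotients} characterizes complete intersections. Theorem \ref{modules} confirms this for standard graded algebras over an algebraically closed field, and Example \ref{example} disproves it in general. For modules we do not obtain maximal curvature; see Question \ref{question}.

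\section{Preliminaries}

Except in Theorem \ref{global}, $(R,\m,k)$ denotes a commutative noetherian local ring. Graded vector spaces are graded cohomologically, and their elements and subspaces are homogeneous. The graded $k$-dual of $W$ is written $W^\vee$.

\subsection{Thick Subcategories}

We write $\Thick_{\D(R)}M$ for the smallest triangulated subcategory of $\D(R)$ that contains $M$ and is closed under direct summands. A nontrivial complex $M$ in $\D^f(R)$ is \emph{virtually small} if it finitely builds a nontrivial perfect complex. It is \emph{proxy small} if that perfect complex can be taken to have the same support as $M$.

\begin{chunk}\label{koszul}
Let $K^R$ be the Koszul complex on a minimal generating set of $\m$. It lies in $\Thick_{\D(R)}k$, which consists of the complexes with homology of finite length. A nontrivial object of $\Thick_{\D(R)}k$ is virtually small if and only if it finitely builds $K^R$, and it is then proxy small; see \cite[3.10, 4.5]{DGI}.
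\end{chunk}

For $\zeta\in\Ext^d_R(k,k)$ with $d\geq2$, set
$$\kos\zeta:=\cone(k\xrightarrow{\ \zeta\ }\shift^dk).$$
The homology of this complex has length two.

\subsection{Growth}

Let $W$ be a graded vector space that is bounded below and finite dimensional in each degree. Set
$$h_W(t):=\sum_n(\dim_kW^n)t^n\quad\text{and}\quad\gamma(W):=\limsup_{n\to\infty}\,(\dim_kW^n)^{1/n}.$$
The number $\gamma(W)$ is unchanged by shifts, and $\gamma(W)=\max\{\gamma(W'),\gamma(W/W')\}$ for each subspace $W'$. For $N$ in $\D^f(R)$, set
$$\curv_RN:=\gamma(\Ext^*_R(N,k))\quad\text{and}\quad\icurv_RN:=\gamma(\Ext^*_R(k,N)).$$
The Betti numbers $\beta_n(N):=\dim_k\Ext_R^n(N,k)$ \emph{grow subexponentially} if $\curv_RN\leq1$. If they are bounded by a polynomial in $n$, then $N$ has \emph{finite complexity}.

\begin{chunk}\label{curv}
The number $\curv_Rk$ is finite, and it is greater than $1$ when $R$ is not a complete intersection \cite[Sections 4.2 and 8.2]{IFR}. Long exact sequences show that $\curv_RN$ and $\icurv_RN$ are at most $\curv_Rk$ for each $N$ in $\Thick_{\D(R)}k$.
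\end{chunk}

\subsection{The Homotopy Lie Algebra}

Set $U:=\Ext^*_R(k,k)$ and $L:=\pi^*(R)$. Our reference is \cite[Section 10]{IFR}.

\begin{chunk}\label{pbw}
The algebra $U$ is a connected graded Hopf algebra. It is the universal enveloping algebra of $L$, and the elements of $L$ are primitive. The Poincar\'e--Birkhoff--Witt theorem holds in every characteristic: for an ordered basis of $L$, the ordered monomials in which odd elements are not repeated form a basis of $U$. In particular, left and right multiplication by a nonzero even element of $L$ are injective on $U$.

A \emph{subalgebra} of $L$ is a subspace $E$ closed under brackets and under squares of odd elements. Let $U(E)$ be the associative subalgebra of $U$ that it generates. The monomials as above in a basis of $E$ form a basis of $U(E)$, and $U$ is free over $U(E)$ on either side.
\end{chunk}

\begin{chunk}\label{depth}
Let $E$ be a subalgebra of $L$ and set $A=U(E)$. Make $A^\vee$ a right $A$-module by the rule $(\phi a)(a')=\phi(aa')$. The graded dual of $\Tor_i^A(A^\vee,k)$ is $\Ext_A^i(k,A)$. Define
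$$\depth E:=\inf\{i:\Ext^i_A(k,A)\neq0\}=\inf\{i:\Tor_i^A(A^\vee,k)\neq0\}.$$
As a right $A$-module, $U^\vee$ is a nonzero direct sum of shifts of $A^\vee$. Hence,
\begin{equation}\label{e:depth}
\depth E=\inf\{i:\Tor_i^U(U^\vee,U\otimes_{U(E)}k)\neq0\}.
\end{equation}
F\'elix, Halperin, Jacobsson, L\"ofwall, and Thomas \cite[Theorem B]{FHJLT} proved that \emph{$\depth L$ is finite for every noetherian local ring.}
\end{chunk}

\begin{chunk}\label{pi2}
Write $\widehat R=Q/I$, with $(Q,\n,k)$ a complete regular local ring and $I\con\n^2$. Then $\pi^2(R)\cong\Hom_k(I/\n I,k)$. Suppose $S=Q'/I'$ is a presentation of the same kind, and $Q\to Q'$ is a local map that carries $I$ into $I'$ and is bijective on residue fields. Restriction of scalars $\Ext^2_S(k,k)\to\Ext^2_R(k,k)$ sends $\pi^2(S)$ to $\pi^2(R)$. The resulting map is dual to $I\otimes_Qk\to I'\otimes_{Q'}k$.
\end{chunk}

\subsection{Hopf Subalgebras}

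\begin{chunk}\label{mm}
Let $H$ be a Hopf subalgebra of $U$. Then $C:=U/UH^{>0}$ is a left $U$-module and a quotient coalgebra of $U$. Write $\ov u$ for the image of $u$ in $C$, and let $\rho\colon U\to C\otimes_kU$ be induced by the coproduct $\Delta$. By Milnor and Moore \cite[4.4]{MM}, there is an isomorphism $\theta\colon C\otimes_kH\to U$ of left $C$-comodules and right $H$-modules. We may assume $\theta(1\otimes1)=1$. This has three consequences.
\begin{enumerate}
\item Any lifting of a basis of $C$ is a basis of the right $H$-module $U$, and $h_C=h_U/h_H$.
\item $H=\{u\in U:\rho(u)=1\otimes u\}$. Indeed, the right side is $\theta(1\otimes H)$.
\item For each primitive $c\in C^{>0}$ there is a $u\in U$ with $\rho(u)=c\otimes1+1\otimes u$, namely $u=\theta(c\otimes1)$.
\end{enumerate}
For $y\in L$ one has $\rho(y)=\ov y\otimes1+1\otimes y$. Thus, by (2), the map $L/(L\cap H)\to C$ is injective.
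\end{chunk}

\subsection{Filtered Modules}

Let $\mathcal A$ be a class of graded $U$-modules that contains $0$ and is closed under isomorphisms. A module $X$ is \emph{$\mathcal A$-filtered} if it has a finite filtration with factors in $\mathcal A$. Let $\ell(X)$ be the least number of factors needed. The next lemma is a variant of Ringel's process of simplification \cite{Ringel}.

\begin{lemma}\label{filt}
Suppose that the kernel and cokernel of each morphism between modules in $\mathcal A$ are in $\mathcal A$. Then the kernel and cokernel of each morphism $f\colon X\to Y$ of $\mathcal A$-filtered modules are $\mathcal A$-filtered.
\end{lemma}

\begin{proof}
We prove this, together with the inequalities $\ell(\ker f)\leq\ell(X)$ and $\ell(\coker f)\leq\ell(Y)$, by induction on $\ell(X)+\ell(Y)$. The hypothesis covers the case where $\ell(X)\leq1$ and $\ell(Y)\leq1$.

If $\ell(X)\geq2$, let $X'$ be an intermediate term of a shortest filtration of $X$, and let $f'$ be the restriction of $f$ to $X'$. There is an exact sequence
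$$0\to\ker f'\to\ker f\to X/X'\xrightarrow{\ \delta\ }\coker f'\to\coker f\to0.$$
The induction hypothesis applies to $f'$. It gives $\ell(\coker f')\leq\ell(Y)$, so it also applies to $\delta$. Hence, $\ker f$ has a filtration with at most $\ell(X')+\ell(X/X')=\ell(X)$ factors in $\mathcal A$, and $\coker f\cong\coker\delta$ has one with at most $\ell(Y)$ factors.

If $\ell(Y)\geq2$, choose $Y'\con Y$ in the same way and let $f''\colon X\to Y/Y'$ be the induced map. Now apply the induction hypothesis to $f''$, and then to the map $\delta$ in the exact sequence
$$0\to\ker f\to\ker f''\xrightarrow{\ \delta\ }Y'\to\coker f\to\coker f''\to0.$$
This gives the assertion and both inequalities.
\end{proof}

\section{Engel Subalgebras and Thick Subcategories}\label{s:engel}

\subsection{Fixed Notation}

In this section, $\zeta$ is a nonzero element of $L$ of even degree $d$. Define $D\colon U\to U$ by $D(u)=\zeta u-u\zeta$, and set
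$$H=H_\zeta:=\{u\in U:D^j(u)=0\text{ for some }j\}.$$
The element $\zeta$ is called \emph{Engel} if $L\con H$. The map $D$ is a derivation. Since $\zeta$ is primitive, it also satisfies $\Delta D=(D\otimes1+1\otimes D)\Delta$.

\subsection{Induced Modules}\label{induced}

\begin{lemma}\label{coalg}
Let $W$ be a graded coalgebra and $z$ a coderivation of $W$ of positive even degree. The subspace $T$ of elements killed by a power of $z$ is a subcoalgebra.
\end{lemma}

\begin{proof}
The map $z$ is injective on $W/T$. We claim $z':=z\otimes1+1\otimes z$ is injective on $(W/T)\otimes W$. Given a nonzero element $w$, take the largest $p$ such that its component $w_p$ in $(W/T)^p\otimes W$ is nonzero. The component of $z'(w)$ in $(W/T)^{p+|z|}\otimes W$ is $(z\otimes1)(w_p)\neq0$. This proves the claim, and likewise $z'$ is injective on $W\otimes(W/T)$.

Each element of $\Delta(T)$ is killed by a power of $z'$. Therefore, $\Delta(T)$ is contained in $(T\otimes W)\cap(W\otimes T)=T\otimes T$.
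\end{proof}

By the Leibniz rule and Lemma \ref{coalg}, $H$ is a Hopf subalgebra of $U$. It contains $\zeta$, and it equals $U$ exactly when $\zeta$ is Engel. Set
$$C=C_\zeta:=U/UH^{>0}.$$

\begin{lemma}\label{inj}
Multiplication by $\zeta$ is injective on $C^{>0}$.
\end{lemma}

\begin{proof}
Since $U\zeta\con UH^{>0}$, multiplication by $\zeta$ on $C$ is induced by $D$. Hence, it is a coderivation, and $\rho D=(\zeta\otimes1+1\otimes D)\rho$.

Suppose the lemma fails, and let $c$ be a nonzero element of least positive degree with $\zeta^jc=0$ for some $j\geq1$. By Lemma \ref{coalg}, $c$ is primitive. Choose $u$ as in (\ref{mm})(3). Then
$$\rho(D^ju)=\zeta^jc\otimes1+1\otimes D^ju=1\otimes D^ju.$$
By (\ref{mm})(2), $D^ju$ is in $H$, and so $u$ is in $H$. It follows that $\rho(u)=1\otimes u$. Thus $c=0$, a contradiction.
\end{proof}

A graded left $H$-module is \emph{torsion} if each of its elements is killed by a power of $\zeta$. Let $\mathcal A$ be the class of graded $U$-modules isomorphic to $U\otimes_HV$ with $V$ torsion.

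\begin{proposition}\label{abelian}
The class $\mathcal A$ contains $U/U\zeta$. It also contains the kernel and cokernel of each morphism between its members.
\end{proposition}

\begin{proof}
For $a\in H$ one has $\zeta^ja\equiv D^j(a)$ modulo $H\zeta$. So $H/H\zeta$ is torsion, and $U/U\zeta\cong U\otimes_HH/H\zeta$ is in $\mathcal A$.

Let $V'$ be a graded $H$-module. We claim that an element of $U\otimes_HV'$ killed by a power of $\zeta$ lies in $1\otimes V'$. Choose elements $e_\alpha$ of $U$, including $1$, that lift a basis of $C$. By (\ref{mm})(1), $U\otimes_HV'=\bigoplus_\alpha e_\alpha\otimes V'$. If $|e_\alpha|=p$, then
$$\zeta e_\alpha\in\sum_{|e_\beta|=p+d}\lambda_{\beta\alpha}e_\beta+\sum_{|e_\beta|<p+d}e_\beta H,$$
where $(\lambda_{\beta\alpha})$ is the matrix of $\zeta\colon C^p\to C^{p+d}$. Let $w=\sum e_\alpha\otimes v_\alpha$ lie outside $1\otimes V'$, and let $p>0$ be the largest degree of an $e_\alpha$ with $v_\alpha\neq0$. The part of $\zeta w$ involving basis elements of degree $p+d$ is
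$$\sum_{|e_\beta|=p+d}e_\beta\otimes\sum_{|e_\alpha|=p}\lambda_{\beta\alpha}v_\alpha.$$
This is nonzero by Lemma \ref{inj}. So $\zeta w$ again lies outside $1\otimes V'$, and the claim follows.

Now let $f\colon U\otimes_HV\to U\otimes_HV'$ be a morphism, with $V$ and $V'$ torsion. By the claim, $f(1\otimes V)\con1\otimes V'$. Hence, $f=U\otimes_Hg$ for an $H$-linear map $g\colon V\to V'$. The modules $\ker g$ and $\coker g$ are torsion, and $U\otimes_H-$ is exact. Thus, $\ker f$ and $\coker f$ are in $\mathcal A$.
\end{proof}

\subsection{Complexes Built by a Cone}

\begin{theorem}\label{structure}
Let $N$ be a nontrivial object of $\Thick_{\D(R)}(\kos\zeta)$. Then the left $U$-module $\Ext_R^*(N,k)$ is $\mathcal A$-filtered. Moreover, there are nonzero Laurent series $p(t)$ and $q(t)$, with nonnegative integer coefficients, such that
$$h_{\Ext^*_R(N,k)}(t)=h_C(t)p(t)\quad\text{and}\quad h_{\Ext^*_R(k,N)}(t)=h_C(t)q(t).$$
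\end{theorem}

\begin{proof}
The class of $\mathcal A$-filtered modules is closed under shifts and extensions. By Lemma \ref{filt} and Proposition \ref{abelian}, it is closed under kernels and cokernels, and hence under direct summands. The functor $\Ext_R^*(-,k)$ sends exact triangles to long exact sequences of graded left $U$-modules. Therefore, the complexes $X$ for which $\Ext_R^*(X,k)$ is $\mathcal A$-filtered form a thick subcategory of $\D(R)$.

This functor sends $\zeta\colon k\to\shift^dk$ to right multiplication by $\zeta$ on $U$, which is injective by (\ref{pbw}). So $\Ext^*_R(\kos\zeta,k)$ is a shift of $U/U\zeta$, and it lies in $\mathcal A$. This proves the first assertion.

As a graded vector space, $U\otimes_HV\cong C\otimes_kV$. Adding the Hilbert series of the factors in the filtration gives the first equality. We have $p(t)\neq0$ because $\Ext_R^*(N,k)\neq0$.

The functor $\Ext_R^*(k,-)$ takes values in right $U$-modules. It sends $\kos\zeta$ to a shift of $U/\zeta U$, and it does not vanish on $N$. Section \ref{induced} applies equally to the Hopf algebra with the opposite multiplication. There $H$ is unchanged, and $C$ is replaced by $U/H^{>0}U$, whose Hilbert series is again $h_U/h_H$. Thus, the same argument gives the second equality.
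\end{proof}

The next result is related to a theorem in \cite{BGP2}, which states that a radical element of $\pi^2(R)$ vanishes on the support variety of $R$.

\begin{theorem}\label{dichotomy}
For a nonzero element $\zeta\in\pi^*(R)$ of even degree, the following are equivalent.
\begin{enumerate}
\item $\zeta$ is Engel.
\item $\kos\zeta$ is proxy small.
\item $\kos\zeta$ finitely builds a nontrivial complex of finite complexity.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\implies(2)$: Set $\mathsf T=\Thick_{\D(R)}k$ and $\mathsf S=\Thick_{\D(R)}(\kos\zeta)$. Since $H=U$, Theorem \ref{structure} shows that $\Ext^*_R(N,k)$ is torsion for each $N$ in $\mathsf S$. The module $\Ext_R^*(K^R,k)$ is torsion as well, since it is finite dimensional.

Consider a morphism $K^R\to\shift^ik$ in the Verdier quotient $\mathsf T/\mathsf S$. It has the form $s^{-1}\alpha$, where $\alpha\colon K^R\to Y$ is a morphism in $\mathsf T$ and $s$ lies in an exact triangle
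$$N\xrightarrow{\ \beta\ }\shift^ik\xrightarrow{\ s\ }Y\to$$
with $N$ in $\mathsf S$. Choose $j$ with $\zeta^j\beta=0$. Then $\zeta^j=gs$ for some $g\colon Y\to\shift^{i+jd}k$. Choose $l$ with $\zeta^lg\alpha=0$. In $\mathsf T/\mathsf S$ we obtain
$$\zeta^{l+j}s^{-1}\alpha=\zeta^lg\alpha=0.$$
As $\zeta$ is invertible in $\mathsf T/\mathsf S$, it follows that $s^{-1}\alpha=0$.

Since $k$ finitely builds $K^R$, we conclude that the identity of $K^R$ is zero in $\mathsf T/\mathsf S$. That is, $K^R$ is in $\mathsf S$.

$(2)\implies(3)$: Perfect complexes have finite complexity.

$(3)\implies(1)$: Suppose there is an element $y_0\in L$ outside $H$, and set $y_j:=D^j(y_0)\in L$. By (\ref{mm}) and Lemma \ref{inj}, the elements $\ov y_j=\zeta^j\ov y_0$ of $C$ are nonzero. They have distinct degrees.

We claim the images in $C$ of the products $y_{j_1}\cdots y_{j_r}$, with $j_1<\dots<j_r$, are linearly independent. Consider the iterated coproduct $C\to C^{\otimes r}$, followed by the projection onto $(C^{>0})^{\otimes r}$. It kills products of fewer than $r$ elements of $L$, and it sends the image of $y_{j_1}\cdots y_{j_r}$ to
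$$\sum_{\sigma}\pm\,\ov y_{j_{\sigma(1)}}\otimes\dots\otimes\ov y_{j_{\sigma(r)}},$$
where $\sigma$ runs over all permutations. These tensors are linearly independent. The claim follows by applying this map to a putative relation whose longest product has $r$ factors.

Using $y_0,\dots,y_{r-1}$ we obtain $2^r$ independent elements of $C$ in degrees at most $r|y_0|+dr^2$. Hence, $\dim_kC^n$ is not bounded by a polynomial in $n$. By Theorem \ref{structure}, condition (3) fails.
\end{proof}

\section{Large Subalgebras}\label{s:large}

In this section, assume $R$ is not a complete intersection, and set $\gamma:=\curv_Rk>1$. Our aim is to find $\zeta$ with $\gamma(C_\zeta)=\gamma$. Two ideas come from the work of F\'elix, Halperin, and Thomas \cite{FHT1,FHT2}: Engel elements contribute to depth, and depth can be studied through subalgebras whose codimension grows slowly. We prove the statements that we need.

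\begin{slemma}\label{plusone}
Let $F$ be a subalgebra of $L$.
\begin{enumerate}
\item Let $\zeta\in L$ be an even element outside $F$, with $[\zeta,F]\con F$ and $F\con H_\zeta$. Then $\depth(k\zeta\oplus F)=\depth F+1$.
\item If $F$ is infinite dimensional and concentrated in odd degrees, then $\depth F=\infty$.
\end{enumerate}
\end{slemma}

\begin{proof}
(1) Set $A=U(F)$ and $B=U(k\zeta\oplus F)$. By (\ref{pbw}),
$$B=\bigoplus_{j\geq0}A\zeta^j=\bigoplus_{j\geq0}\zeta^jA.$$
The derivation $D=[\zeta,-]$ preserves $A$ and is locally nilpotent on $B$. The identity $\zeta^jb=\sum_i\binom jiD^i(b)\zeta^{j-i}$ and its mirror image show that the powers of $\zeta$ form a left and right Ore set in $B$. The localization
$$B':=B[\zeta^{-1}]=\bigoplus_{j\in\Z}A\zeta^j$$
is flat over $B$, and $B'\otimes_Bk=0$. For $a\in A$ we have the finite sum $\zeta^{-1}a=\sum_{i\geq0}(-1)^iD^i(a)\zeta^{-1-i}$. Hence,
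\begin{equation}\label{e:triangular}
\zeta^ja\in a\zeta^j+\sum_{i<j}A\zeta^i\quad\text{for all }j\in\Z.
\end{equation}

Let $r\colon B'\to A$ be the left $A$-linear map that extracts the coefficient of $\zeta^{-1}$. Define a homomorphism of right $B$-modules
$$\Phi\colon A^\vee\otimes_AB'\to B^\vee\quad\text{by}\quad\Phi(\phi\otimes s)(b)=\phi(r(sb)).$$
Since $r(B)=0$, this map vanishes on $A^\vee\otimes_AB$. For $i,j\geq0$, the equality $r(B)=0$ and (\ref{e:triangular}) give
$$\Phi(\phi\otimes\zeta^{-j-1})(\zeta^ia)=\begin{cases}\phi(a)&i=j\\0&i\neq j.\end{cases}$$
So $\Phi$ maps $\bigoplus_{j\geq0}A^\vee\otimes\zeta^{-j-1}$ bijectively onto $B^\vee$. Up to a shift in the last term, we have an exact sequence of graded right $B$-modules
$$0\to A^\vee\otimes_AB\to A^\vee\otimes_AB'\to B^\vee\to0.$$
The middle term is a $B'$-module, so $\Tor^B_*(-,k)$ vanishes on it by flat base change. Therefore, up to shift,
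$$\Tor_i^B(B^\vee,k)\cong\Tor^B_{i-1}(A^\vee\otimes_AB,k)\cong\Tor_{i-1}^A(A^\vee,k)$$
for all $i$. This proves (1).

(2) All brackets and squares in $F$ vanish. So $A=U(F)$ is an exterior algebra on infinitely many generators, and $\Hom_A(k,A)=0$. Write $A$ as an increasing union of exterior algebras $\Lambda_j$ on finitely many of these generators. Over $\Lambda_j$, the module $A^\vee$ is a direct sum of shifts of $\Lambda_j^\vee$, and hence is free. Thus, for $i>0$ we get $\Tor_i^A(A^\vee,k)=\varinjlim_j\Tor_i^{\Lambda_j}(A^\vee,k)=0$.
\end{proof}

\begin{schunk}\label{large}
We have $\gamma(L)=\gamma$. Indeed, $\gamma(L)\leq\gamma(U)=\gamma$. If the inequality were strict, then $h_L(t)$ would converge at some real number $t$ with $1/\gamma<t<1$. By (\ref{pbw}),
$$h_U(t)\leq\prod_{n\geq1}(1-t^n)^{-\dim_kL^n}<\infty,$$
which is impossible as $t>1/\gamma$.

Call a subalgebra $E$ of $L$ \emph{large} if $\gamma(L/E)<\gamma$. Large subalgebras are infinite dimensional, since $\gamma(L)=\gamma$. If $E$ and $E'$ are large, then so are $E\cap E'$ and $E^{>d}$ for each $d$.
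\end{schunk}

\begin{slemma}\label{stable}
There are a large subalgebra $E$ and an integer $m$ such that each large subalgebra contained in $E$ has depth $m$.
\end{slemma}

\begin{proof}
For an element $v$ of a graded left $U$-module, $L_v:=\{x\in L:xv=0\}$ is a subalgebra of $L$, and $Lv$ is a shift of $L/L_v$. Call $v$ \emph{slow} if $\gamma(Lv)<\gamma$, that is, if $L_v$ is large. For $x\in L$ there are inclusions
$$L(v+w)\con Lv+Lw\quad\text{and}\quad L(xv)\con x(Lv)+Lv.$$
So the slow elements form a graded submodule. Call a module \emph{slow} if all of its elements are. Slow modules are closed under shifts, submodules, quotients, and arbitrary direct sums. If $E'$ is a large subalgebra, then $U\otimes_{U(E')}k$ is slow, because its generator is.

The module $k$ is slow, and $\depth L$ is finite by (\ref{depth}). Hence, there is a least integer $m$ such that the functor $T:=\Tor_m^U(U^\vee,-)$ is nonzero on some slow module $V$. By the minimality of $m$, the functor $T$ sends surjections of slow modules to surjections.

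The module $V$ is a quotient of a direct sum of shifts of the slow modules $U\otimes_{U(L_v)}k$, for $v\in V$. Therefore, $T(U\otimes_{U(E)}k)\neq0$ for some large subalgebra $E=L_v$. If $E'\con E$ is large, then $U\otimes_{U(E')}k$ is slow and maps onto $U\otimes_{U(E)}k$. Thus, $T(U\otimes_{U(E')}k)\neq0$. By (\ref{e:depth}) and the minimality of $m$, we get $\depth E'=m$.
\end{proof}

\begin{sproposition}\label{exists}
There are nonzero elements $\zeta\in L$, of arbitrarily large even degree, with $\gamma(C_\zeta)=\gamma$.
\end{sproposition}

\begin{proof}
Let $E$ and $m$ be as in Lemma \ref{stable}. For each $n$, the subalgebra $E^{>n}$ is infinite dimensional and has finite depth. By Lemma \ref{plusone}(2), it contains a nonzero even element. It now suffices to show that $\gamma(C_\zeta)=\gamma$ for every nonzero even $\zeta\in E$.

Suppose $\gamma(C_\zeta)<\gamma$. By (\ref{mm}), $L/(L\cap H_\zeta)$ embeds in $C_\zeta$, so the subalgebra $L\cap H_\zeta$ is large. Set
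$$F:=(E\cap H_\zeta)^{>|\zeta|}.$$
Since $\zeta\in E\cap H_\zeta$, we have $[\zeta,F]\con F$. Both $F$ and $k\zeta\oplus F$ are large subalgebras contained in $E$, so both have depth $m$. This contradicts Lemma \ref{plusone}(1).
\end{proof}

\section{Artinian Hypersurfaces}

This section is needed only for Theorem \ref{modules} and Example \ref{example}. Write $\widehat R=Q/I$ as in (\ref{pi2}). An \emph{arc} is a local homomorphism $Q\to V$ that is bijective on residue fields, where $V$ is a complete discrete valuation ring and $IV\neq0$. We write $t$ for a uniformizer of $V$. Note that $IV\con(t^2)$. The use of artinian hypersurfaces as test modules is due to Briggs, Grifo, and Pollitz \cite{BGP1}.

\begin{slemma}\label{hyper}
Let $Q\to V$ be an arc and set $S=V/(t^s)$, where $s\geq2$ and $IV\con(t^s)$. Let $\chi\in\pi^2(R)$ correspond to the linear form $I/\n I\to(t^s)/(t^{s+1})\cong k$. Then
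$$\Thick_{\D(R)}S=\Thick_{\D(R)}(\kos\chi).$$
\end{slemma}

\begin{proof}
The minimal $S$-free resolution $G$ of $k$ has rank one in each nonnegative degree, and its differentials alternate between $t$ and $t^{s-1}$. A generator $\eta$ of $\pi^2(S)=\Ext^2_S(k,k)$ is represented by the periodicity map $G\to\shift^2G$. This map is surjective with kernel $\Kos^S(t)$, so $\kos\eta\simeq\shift\Kos^S(t)$.

By the octahedral axiom, $\Kos^S(t)$ finitely builds $\Kos^S(t^s)=S\oplus\shift S$. Hence, $S$ and $\kos\eta$ finitely build each other in $\D(S)$. Now restrict scalars to $R$ and use (\ref{pi2}).
\end{proof}

\begin{slemma}\label{arcs}
Assume $k$ is algebraically closed and $I$ has height $c\geq1$. There is a $Q$-regular sequence $g_1,\dots,g_c$ in $I$ with the following property. Each nonzero vector in $k^c$ has a lifting $(a_i)\in Q^c$ such that $g=\sum a_ig_i$ generates $IV$ for some arc $Q\to V$.

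If $R$ is the localization of a standard graded $k$-algebra at its irrelevant ideal, then the arcs can be chosen to be surjective.
\end{slemma}

\begin{proof}
Let $\mathcal F=\bigoplus_{j\geq0}I^j/\n I^j$. Choose elements of $I$ whose classes in $\mathcal F_1$ form a homogeneous system of parameters of $\mathcal F$, and let $J$ be the ideal they generate. Then $J$ is a reduction of $I$, so it has height $c$. The parameters are algebraically independent, so no element of $J\smallsetminus\n J$ has nilpotent class in $\mathcal F$. By prime avoidance, there is a regular sequence $g_1,\dots,g_c$ in $J$ that is linearly independent modulo $\n J$.

Let $g=\sum a_ig_i$, with some $a_i$ a unit. Then $g^j\notin\n I^j$ for all $j$. This says that $\n$ generates a proper ideal in the domain $Q[I/g]=\bigcup_jg^{-j}I^j$. Let $B$ be the completion of this domain at a maximal ideal containing $\n$. Its residue field is $k$, by the Nullstellensatz. Also, $IB=gB$ and $g$ is a nonzerodivisor in the maximal ideal of $B$. Extending $g$ to a system of parameters yields a prime $\p$ of $B$ with $\dim B/\p=1$ and $g\notin\p$. The normalization $V$ of $B/\p$ is a complete discrete valuation ring that is finite over $B/\p$. The map $Q\to V$ is the desired arc.

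In the graded case, write the algebra as $k[x_1,\dots,x_e]/\mathfrak a$, where $\mathfrak a$ is generated by forms of degree at least two. Take $Q=k[\![x_1,\dots,x_e]\!]$ and $I=\mathfrak aQ$. Let $\mathfrak a(n)$ be the ideal generated by the forms in $\mathfrak a$ of degree at most $n$. For $1\leq i\leq c$, let $d_i$ be the least $n$ such that $\mathfrak a(n)$ has height at least $i$. By prime avoidance, there is a regular sequence of forms $g_i\in\mathfrak a$ of degrees $d_i$.

Let $g$ be a nontrivial $k$-linear combination of the $g_i$. Let $g'$ be its nonzero homogeneous component of least degree, say $n$, and let $j$ be the number of indices $i$ with $d_i<n$. Then $\mathfrak a(n-1)$ has height $j$, so it lies in a prime $\p$ of height $j$. This prime contains $g_1,\dots,g_j$. The form $g'$ is a nontrivial $k$-linear combination of $g_{j+1},\dots,g_c$, so $g_1,\dots,g_j,g'$ is a regular sequence. Hence, $g'\notin\p$.

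By the Nullstellensatz, there is a point $(b_1,\dots,b_e)\in k^e$ at which $\mathfrak a(n-1)$ vanishes and $g'$ does not. This point is nonzero, so $x_i\mapsto b_it$ defines a surjection $Q\to V=k[\![t]\!]$. It satisfies $IV=(t^n)=gV$.
\end{proof}

\begin{sproposition}\label{notsmall}
Assume $k$ is algebraically closed and $R$ is not a complete intersection. Then $V/IV$ is not virtually small over $R$ for one of the arcs in Lemma \ref{arcs}.
\end{sproposition}

\begin{proof}
Suppose that all of these modules are virtually small. Let $g$ and $Q\to V$ be as in Lemma \ref{arcs}. Since $Q$ is complete and $V/\n V$ has finite length, $V$ is a finitely generated $Q$-module. It has finite projective dimension, and $g$ is regular on both $Q$ and $V$. Hence, $S:=V/IV=V/gV$ has finite projective dimension over $Q/(g)$.

By (\ref{koszul}), $S$ finitely builds $K^R$ over $R$. Extend scalars to $\widehat R$ and then restrict to $Q/(g)$. This shows that $K^R\otimes_R\widehat R$ is perfect over $Q/(g)$. The graded vector space $\Tor^{Q/(g)}_*(K^R\otimes_R\widehat R,k)$ is a nonzero direct sum of shifts of $\Tor_*^{Q/(g)}(\widehat R,k)$. Therefore, $\pd_{Q/(g)}\widehat R<\infty$.

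Set $P=Q/(g_1,\dots,g_c)$. As $k$ is algebraically closed, a finitely generated $P$-module has finite projective dimension over $P$ provided it has finite projective dimension over $Q/(\sum a_ig_i)$ for a lifting $(a_i)$ of each nonzero vector in $k^c$; see \cite[2.4, 2.5]{AB}. Thus, $\pd_P\widehat R<\infty$.

We finish as in \cite[3.3.2]{Pol}. The ideal $IP$ has finite projective dimension and consists of zerodivisors, so it is zero by \cite[1.4.7]{BH}. Then $\widehat R=P$ is a complete intersection, contrary to the assumption.
\end{proof}

\section{The Main Results}

\begin{stheorem}\label{main}
Let $(R,\m,k)$ be a commutative noetherian local ring that is not a complete intersection. There is a nonzero element $\zeta\in\pi^*(R)$ of even degree such that
$$\curv_RN=\icurv_RN=\curv_Rk>1$$
for every nontrivial object $N$ of $\Thick_{\D(R)}(\kos\zeta)$.
\end{stheorem}

\begin{proof}
By Proposition \ref{exists}, we can choose $\zeta$ with $\gamma(C_\zeta)=\curv_Rk$. By Theorem \ref{structure}, the Hilbert series of $\Ext^*_R(N,k)$ and of $\Ext^*_R(k,N)$ are each bounded below, coefficientwise, by a series of the form $t^ah_{C_\zeta}(t)$. Hence, both curvatures are at least $\curv_Rk$. The reverse inequalities, and the inequality $\curv_Rk>1$, are in (\ref{curv}).
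\end{proof}

\begin{sremark}
The growth rate in Theorem \ref{main} is optimal by (\ref{curv}). The length of the homology of $\kos\zeta$ is also optimal, since a complex with homology of length one is a shift of $k$ and finitely builds $K^R$.

Curvature is defined by an upper limit. The preprint \cite{Exp} shows that a finitely generated module $X$ of infinite projective dimension satisfies $\beta_n(X)\geq a(\curv_RX)^n$ for some $a>0$ and all $n$. Applying this to a high syzygy of $N$ turns Theorem \ref{main} into a bound $\beta_n(N)\geq a(\curv_Rk)^n$ for all $n\gg0$, with $a>0$ depending on $N$. We do not use this refinement.
\end{sremark}

A complex $N$ over a local ring $(R,\m,k)$ has \emph{maximal exponential growth} if $\curv_RN=\curv_Rk>1$. In the next theorem, the equivalence of (1) and (2) is Pollitz's theorem. Our proof that (4) implies (1) does not depend on it.

\begin{stheorem}\label{global}
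For a commutative noetherian ring $R$, the following are equivalent.
\begin{enumerate}
\item $R$ is locally a complete intersection.
\item Each nontrivial object of $\D^f(R)$ finitely builds a nontrivial perfect complex.
\item Each nontrivial object of $\D^f(R)$ finitely builds a nontrivial complex $N$ such that $\curv_{R_\m}N_\m\leq1$ for all maximal ideals $\m$.
\item Each nontrivial object of $\D^f(R)$ finitely builds a nontrivial complex $N$ such that $N_\m$ does not have maximal exponential growth for any maximal ideal $\m$.
\end{enumerate}
\end{stheorem}

\begin{proof}
The implication $(1)\implies(2)$ is part of \cite[5.4]{Pol}, and it goes back to \cite[9.4]{DGI}. The implications $(2)\implies(3)\implies(4)$ hold by definition.

$(4)\implies(1)$: Suppose (1) fails. The complete intersection property localizes, so $R_\m$ is not a complete intersection for some maximal ideal $\m$. Let $M$ be the complex over $R_\m$ given by Theorem \ref{main}. Viewed over $R$, it is an object of $\D^f(R)$ with support $\{\m\}$. A nontrivial object $N$ of $\Thick_{\D(R)}M$ also has support $\{\m\}$. So $N_\m$ is a nontrivial object of $\Thick_{\D(R_\m)}M$, and it has maximal exponential growth. Thus, (4) fails.
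\end{proof}

We now turn to modules.

\begin{stheorem}\label{modules}
Let $(R,\m,k)$ be a commutative noetherian local ring with $k$ algebraically closed. If $R$ is not a complete intersection, then there is a module-finite local homomorphism $R\to S$, with $S$ an artinian hypersurface, such that every nontrivial object of $\Thick_{\D(R)}S$ has infinite complexity.

If, in addition, $R$ is the localization of a standard graded $k$-algebra at its irrelevant ideal, then $R\to S$ can be chosen to be surjective.
\end{stheorem}

\begin{proof}
Let $Q\to V$ be the arc from Proposition \ref{notsmall}, and set $S=V/IV$. This is an $R$-module of finite length, and it is a quotient of $R$ when the arc is surjective. The linear form $I/\n I\to IV/tIV$ is nonzero. By Lemma \ref{hyper}, $\Thick_{\D(R)}S=\Thick_{\D(R)}(\kos\chi)$ for some nonzero $\chi\in\pi^2(R)$. Since $S$ is not virtually small, $\kos\chi$ is not proxy small. Theorem \ref{dichotomy} completes the proof.
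\end{proof}

Over a complete intersection every object of $\D^f(R)$ is proxy small \cite[5.2]{Pol}. So the graded case of Theorem \ref{modules} establishes, for those rings, the criterion proposed in \cite{BGP1}. Without a grading that criterion fails, over every field.

\begin{sexample}\label{example}
Let $k$ be a field, and set
$$Q=k[\![x,y,z]\!],\quad P=Q/(x,y)^6,\quad g=z^3+x^4+y^5,\quad R=P/(g).$$
The artinian ring $R$ is free of rank three over $k[\![x,y]\!]/(x,y)^6$. Hence, it is not Gorenstein, and so it is not a complete intersection. We claim that \emph{every artinian hypersurface quotient $S$ of $R$ is proxy small over $R$.}

For $S=k$ this follows from (\ref{koszul}). Otherwise $S\cong k[\![t]\!]/(t^s)$ with $s\geq2$, and $Q\to S$ lifts to a $k$-algebra map $Q\to V=k[\![t]\!]$. At least one of $x,y,z$ has order one in $V$. If $z$ does, then $g$ has order $3$. If $x$ does and $z$ does not, then $g$ has order $4$. In the remaining case $g$ has order $5$. Since $g$ vanishes in $S$, we get $s\leq5$.

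Adding a multiple of $t^s$ to the image of $x$, we may assume that this image is nonzero. Then $Q\to V$ is an arc for the ring $P$, and $(x,y)^6V\con(t^{s+1})$. So Lemma \ref{hyper} applies to $P$ with $\chi=0$, and it gives $\Thick_{\D(P)}S=\Thick_{\D(P)}k$. In particular, $S$ is proxy small over $P$.

The element $g$ is regular on $P$. For a surjection of local rings whose kernel is generated by a regular sequence, a complex over the target is proxy small if it is proxy small over the source \cite[9.1]{DGI}. Therefore, $S$ is proxy small over $R$.
\end{sexample}

The modules in Theorem \ref{modules} correspond to elements of $\pi^2(R)$, whereas Proposition \ref{exists} does not provide elements of a prescribed degree. For this reason, our arguments leave the following open.

\begin{squest}\label{question}
Can the complex $\kos\zeta$ in Theorem \ref{main} always be replaced by a nonzero module of finite length?
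\end{squest}

\end{document}
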